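# A direct proof of chromatic continuity for the K-theory of quotient ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be an even $\mathbb E_3$-ring and let $x_1,\dots,x_r$ lie in the radical of its height $n$ ideal. Ben-Moshe proved that $K(R)\to\lim_i K(R/(x_1^i,\dots,x_r^i))$ is a $T(m)$-equivalence for $m\ge n+1$. He proved the same for the comparison maps with complete and nuclear modules. We give a short proof by constructing an inverse up to a power of $v_m$. The $T(m)$-local statements no longer depend on Efimov's theorem on inverse limits. The argument works for $\mathbb E_2$-rings, allows arbitrary dualizable coefficients, and gives a uniform bound.

## 1. Introduction

### Setting

"Category" means $\infty$-category. We write $K$ for nonconnective K-theory and for its continuous extension to dualizable categories, so $K(\operatorname{Ind}\mathcal A)=K(\mathcal A)$.

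Let $x_1,\dots,x_r$, with $r\geq1$, be variables of even degree and weight one. The free graded $\mathbb E_1$-ring $\mathbb S[x_s]$ is an $\mathbb E_2$-ring [Lu2], and so are its weight truncations $\mathbb S[x_s]/x_s^i$ [HW, Appendix B]. Put
$$P=\bigotimes_s\mathbb S[x_s],\qquad P_i=\bigotimes_s\mathbb S[x_s]/x_s^i\quad(i\geq 1).$$

Let $\mathcal E$ be a presentably monoidal stable category whose underlying category is dualizable. Put $R=\operatorname{End}(\mathbf 1)$ and fix an $\mathbb E_2$-map $P\to R$. It gives a colimit-preserving monoidal functor $\mathrm{Mod}_P\to\mathcal E$. The image of $P_i$ is an algebra $A_i$ with underlying object $\mathbf 1/x_1^i\otimes\dots\otimes\mathbf 1/x_r^i$.

The main example is $\mathcal E=\mathrm{Mod}_R$ for an even $\mathbb E_2$-ring $R$. Here $A_i=R/(x_1^i,\dots,x_r^i)$ is the quotient studied in [BM]. Equal exponents suffice by cofinality.

We use the following notation.

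- $\mathcal C_i$ is the category of left $A_i$-modules in $\mathcal E$. The base change functors are $u_i:\mathcal E\to\mathcal C_i$ and $u_{ki}:\mathcal C_k\to\mathcal C_i$.
- $\hat{\mathbf 1}=\lim A_i$, and $\mathrm{Mod}_{\hat{\mathbf 1}}$ is its category of left modules in $\mathcal E$.
- $\widehat{\mathcal E}\subset\mathcal E$ consists of the *complete* objects: those $X$ with $\hom(Z,X)=0$ whenever $A_1\otimes Z=0$.
- $\mathcal N=\lim^{\rm dbl}\mathcal C_i$, the limit in dualizable categories, is the category of *nuclear modules*. We put $\mathcal P=\mathcal N^\omega$.
- $K_{\mathcal D}(\mathcal X)=K(\mathcal X\otimes\mathcal D)$ for a dualizable category $\mathcal D$.

Fix a prime $p$ and $n\ge0$. The chromatic hypothesis is:

**(H)** $R$ is complex orientable, and each $x_s$ lies in the radical of $I_n=(p,v_1,\dots,v_{n-1})\subset\pi_*R$.

### Results

**Theorem A.** *Assume (H). Let $m\ge n+1$ and let $\mathcal D$ be dualizable.*

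1. *If $\mathcal E$ is compactly generated, then so is $\widehat{\mathcal E}$, and all the following maps are $T(m)$-equivalences:*
$$K_{\mathcal D}(\mathcal E)\to K_{\mathcal D}(\mathrm{Mod}_{\hat{\mathbf 1}})\to K_{\mathcal D}(\operatorname{Ind}\mathcal P)\to K_{\mathcal D}(\mathcal N)\to\lim_iK_{\mathcal D}(\mathcal C_i),$$
$$K_{\mathcal D}(\widehat{\mathcal E})\to K_{\mathcal D}(\operatorname{Ind}\mathcal P).$$
*For general $\mathcal E$, these maps are $T(m)$-equivalences with $\mathcal N$ in place of $\operatorname{Ind}\mathcal P$.*
2. *If $\mathcal E$ is compactly generated, rigid and $\mathbb E_2$-monoidal, then $\mathcal P$ is the category $\widehat{\mathcal E}^{\rm dbl}$ of dualizable objects of $\widehat{\mathcal E}$.*

For an even $\mathbb E_3$-ring $R$ and $\mathcal D=\mathrm{Sp}$, the maps are
$$K(R)\to K(\hat R)\to K(\widehat{\mathrm{Mod}}{}_R^{\rm dbl})\to K(\mathrm{Nuc}(\hat R))\to\lim_i K(A_i),\qquad K(\widehat{\mathrm{Mod}}{}_R^{\omega})\to K(\widehat{\mathrm{Mod}}{}_R^{\rm dbl}).$$
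This is the main theorem of [BM], the third theorem of its introduction. Theorem A also contains the general $T(m)$-local forms of that theorem in [BM, §5.2].

The core of our proof is the following sharper statement.

**Theorem B.** *Let $V$ be a finite $p$-local spectrum of type $m\ge n+1$. There is a $v_m$-self-map $v$ of $V$, depending only on $V$ and $n$, with the following property. Whenever (H) holds and $\mathcal D$ is dualizable, the map*
$$\pi_*\big(V\otimes K_{\mathcal D}(\mathcal E)\big)\to\pi_*\big(V\otimes\lim_iK_{\mathcal D}(\mathcal C_i)\big)$$
*has kernel killed by $v$ and cokernel killed by $v^2$.*

For $\mathcal D=\mathrm{Sp}$, Ben-Moshe also shows that the arrow from $K(\mathcal N)$ is an equivalence before localization. We recover this too.

**Theorem C.** *Without assuming (H), the map $K(\mathcal N)\to\lim_iK(\mathcal C_i)$ is an equivalence.*

As in [BM], Theorem C is an application of Efimov's inverse limit theorem, which we do not reprove. We only shorten the verification of its hypotheses. Theorems A and B are independent of it.

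### Previous proofs

Efimov [Ef2] proved Theorem C for ordinary commutative rings, as a case of his theorem on strongly Mittag-Leffler towers.

Ben-Moshe [BM] first proves a pro-constancy theorem for a tower of augmented graded algebras. He deduces the Mittag-Leffler condition by base change and a double filtration, and applies Efimov's theorem. He then analyses the Verdier quotients of $\widehat{\mathcal E}\subset\operatorname{Ind}\mathcal P\subset\mathcal N$, using further results of [Ef2] and the $\mathbb E_3$-structure. He concludes with the vanishing theorem of [CMNN] and an extension of the purity theorem of [LMMT].

Jin [Jin, §3.4] gives another route to such continuity statements, which also covers towers of Moore spectra. It combines a factorization condition of Meyer–Wagner [MW], categorical completion theory, a nuclear form of purity, and again Efimov's theorem.

### What is new

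Both earlier proofs reach $\lim K(\mathcal C_i)$ through nuclear modules and Efimov's theorem. We reach it directly.

Let $F$ be a finite spectrum of type $\ge n$. A right $A_j$-module structure on $F\otimes\mathbf 1$ gives a functor $\mathcal C_j\to\mathcal E$. Such structures exist for large $j$, and become unique as $j$ grows. So base change has an inverse "up to tensoring with $F$". By the vanishing theorem, this yields an inverse in K-theory up to a power of $v_m$.

The one computation needed is Lemma 1, a comparison of weights. The only deep K-theoretic input to Theorems A and B is the vanishing theorem for a single ring. We do not separately invoke purity, and we use nothing about $\mathcal N$ beyond its universal property.

Besides the uniform bound, there are two gains over [BM].

- Theorem A(1) needs only an $\mathbb E_2$-ring. The proof in [BM] needs an $\mathbb E_3$-ring.
- In [BM], the result with coefficients is deduced from an integral statement that fails for some $\mathcal D$ (Remark 9). Our proof avoids that statement.

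The use of weights to prove pro-constancy comes from [BM], as do the statements of Lemmas 6 and 8. Approximating torsion modules by modules over quotients is an idea familiar from [Ef3] and [MW]. Comparing categories through their torsion objects is standard; compare [CMNN, Proposition 4.15]. No result of [BM] or [Jin] is assumed.

## 2. Standard inputs

A functor is *strongly continuous* (sc) if both it and its right adjoint preserve colimits.

**Dualizable categories** [Ef1, Ram]. Dualizable categories and sc functors form a category with all limits. It is closed under tensor products. It contains the compactly generated categories, and the category of modules over any algebra in $\mathcal E$. For dualizable $\mathcal X$, the functor $\operatorname{Ind}(\mathcal X^\omega)\to\mathcal X$ is fully faithful and sc. Every sc functor from a compactly generated category to $\mathcal X$ factors through it.

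Let $\mathcal U\subset\mathcal E$ be the thick subcategory generated by $\mathbf 1$. It is closed under $\otimes$ and contains every $A_i$. We use three formal observations.

**(S1)** The sc functors form a thick subcategory $\mathrm{Fun}^{\rm sc}(\mathcal X,\mathcal Y)$ of the exact functors. So $W\otimes-$ is sc for $W\in\mathcal U$. Likewise it preserves limits.

**(S2)** A colimit-preserving functor $\Phi$ out of $\mathcal C_i$ is sc if $\Phi u_i$ is sc. This holds because the forgetful functor $u_i^R$ is conservative and preserves colimits. In particular $u_i^R$ is sc.

**(S3)** $\mathrm{Fun}^{\rm sc}(\mathcal X,\mathcal N)\simeq\lim_i\mathrm{Fun}^{\rm sc}(\mathcal X,\mathcal C_i)$ for dualizable $\mathcal X$. Indeed, for a small category $I$, functors $I\to\mathrm{Fun}^{\rm sc}(\mathcal X,\mathcal Y)$ are the same as sc functors $\mathrm{Fun}(I^{\rm op},\mathcal X)\to\mathcal Y$. The universal property of $\mathcal N$ applies to the latter. Taking $\mathcal X=\mathrm{Sp}$ gives $\mathcal P=\lim\mathcal C_i^\omega$.

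**Small categories.** The category $\mathrm{Cat}^{\rm perf}$ of small idempotent-complete stable categories is compactly generated [BGT1, Corollary 4.25]. Its filtered colimits are computed on underlying categories [Lu1].

**K-theory** [BGT1, BGT2, Ef1]. The functor $K$ preserves filtered colimits and sends short exact sequences of dualizable categories to fibre sequences. It is lax symmetric monoidal, being the symmetric monoidal universal localizing invariant followed by maps out of the unit.

For $\mathcal B\in\mathrm{Cat}^{\rm perf}$, an exact functor $\mathcal B\to\mathrm{Fun}^{\rm sc}(\mathcal X,\mathcal Y)$ is the same as an sc functor $\operatorname{Ind}(\mathcal B)\otimes\mathcal X\to\mathcal Y$. It therefore gives a natural pairing
$$K(\mathcal B)\otimes K_{\mathcal D}(\mathcal X)\to K_{\mathcal D}(\mathcal Y).\tag{1}$$

**Chromatic homotopy theory.** A finite spectrum $V$ of type $m\geq 1$ has a $v_m$-self-map $v$, and its telescope $v^{-1}V$ detects $T(m)$-equivalences [HS].

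For $n\ge1$, let $\mathcal F$ be the category of finite $p$-power torsion spectra of type $\ge n$. For $n=0$, let $\mathcal F=\mathrm{Sp}^\omega$. There is a short exact sequence
$$\operatorname{Ind}\mathcal F\to\mathrm{Sp}\to\mathrm{Mod}_L,\tag{2}$$
where $L=L_{n-1}^{p,f}\mathbb S$ for $n\geq 1$, and $L=0$ for $n=0$.

**Vanishing theorem** [CMNN, Theorem C]. *The spectrum $K(L)$ is $T(m)$-acyclic for $m\ge n+1$.*

## 3. The tower

**Lemma 1.** *Let $l=2rk$. Consider the canonical maps of $A_k$-bimodules*
$$A_k\otimes A_k\xrightarrow{\ a\ }A_k\otimes_{A_l}A_k\xrightarrow{\ \mu\ }A_k.$$
*There is a bimodule map $\rho:A_k\otimes_{A_l}A_k\to A_k\otimes A_k$ with $\rho a\simeq\mathrm{id}$ and $\mu a\rho\simeq\mu$.*

*Proof.* Colimit-preserving monoidal functors preserve the assertion. So we may work in nonnegatively graded $P$-modules, graded by total weight, with the maps
$$P_k\otimes_PP_k\xrightarrow{\ a\ }P_k\otimes_{P_l}P_k\xrightarrow{\ \mu\ }P_k.$$

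The map $P\to P_l$ is an equivalence in weights $<l$. By the bar construction, so is $a$. Thus its cofibre $Q$ lies in weights $\ge l$. The bar resolution of $Q$ consists of free bimodules on graded spectra in weights $\ge l$. Hence $\hom(Q,Z)=0$ for every bimodule $Z$ concentrated in weights $<l$. For such $Z$, precomposition with $a$ is an equivalence on maps into $Z$.

Now $P_k$ lies in weights $\le r(k-1)$. As a $P$-module it is a Koszul complex, with cells in weights $\le rk$. So both $P_k\otimes_PP_k$ and $P_k$ lie in weights $<l$. Taking $Z=P_k\otimes_PP_k$ gives $\rho$ with $\rho a\simeq\mathrm{id}$. Taking $Z=P_k$ gives $\mu a\rho\simeq\mu$, since the two sides agree after precomposition with $a$. ∎

**Lemma 2.** *Let $B,B'$ be algebras in $\mathcal E$, and let $X$ be a $B$-$A_j$-bimodule. For $k\ge j$, let $M_k$ be an $A_k$-$B'$-bimodule, and let $M_{k+1}\to M_k$ be maps of $A_{k+1}$-$B'$-bimodules. Then*
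$$\{X\otimes M_k\}_k\to\{X\otimes_{A_k}M_k\}_k$$
*is an isomorphism of pro-objects in $B$-$B'$-bimodules.*

*Proof.* Call the maps $f_k$. Apply $X\otimes_{A_k}(-)\otimes_{A_k}M_k$ to Lemma 1, and form
$$\sigma_k:\ X\otimes_{A_l}M_l\to X\otimes_{A_l}M_k\xrightarrow{\ \rho\ }X\otimes M_k.$$
The two identities of Lemma 1 say that $\sigma_kf_l$ and $f_k\sigma_k$ are homotopic to the transition maps of the two towers. So $(f_k)$ induces a bijection on $\operatorname{colim}_k\pi_*\hom(-,Z)$ for every bimodule $Z$. This means that it is a pro-isomorphism. ∎

Let $\mathcal M(B,A)\in\mathrm{Cat}^{\rm perf}$ be the category of $B$-$A$-bimodules whose underlying object lies in $\mathcal U$. The next statement says that module structures are eventually unique.

**Corollary 3.** *The forgetful functor $\operatorname{colim}_k\mathcal M(B,A_k)\to\mathcal M(B,\mathbf 1)$ is fully faithful. The colimit is along restriction of scalars.*

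*Proof.* For $X,Y\in\mathcal M(B,A_j)$, Lemma 2 with $M_k=B'=A_j$ gives
$$\begin{aligned}\operatorname{colim}_k\hom_{B,A_k}(X,Y)&\simeq\operatorname{colim}_k\hom_{B,A_j}(X\otimes_{A_k}A_j,Y)\\&\simeq\hom_{B,A_j}(X\otimes A_j,Y)\simeq\hom_{B,\mathbf 1}(X,Y).\qquad∎\end{aligned}$$

Hypothesis (H) enters only through the following lemma.

**Lemma 4.** *Assume (H). For each $F\in\mathcal F$, the object $F\otimes\mathbf 1$ is a retract of $F\otimes A_j$ for some $j$.*

*Proof.* For $0\le t<n$ we have $v_t^{-1}BP\otimes F=0$, since $v_t^{-1}BP$ has the same acyclics as the sum of the Morava K-theories of heights $\le t$ [Rav, Theorem 2.1]. So $v_t$ is nilpotent in $\pi_*(BP\otimes\operatorname{End}F)$. Hence a power of $I_n$ maps to zero in $\pi_*(MU\otimes\operatorname{End}F)$, and therefore in
$$\pi_*(R\otimes\operatorname{End}F)=\pi_*\operatorname{End}(F\otimes\mathbf 1).$$

By (H), there is $j$ such that every $x_s^j$ is null on $F\otimes\mathbf 1$. Then $F\otimes\mathbf 1$ is a summand of each $F\otimes\mathbf 1/x_s^j$. Apply this to the $r$ factors of $A_j$ in turn. ∎

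## 4. Proof of Theorem B

Assume (H). Given an exact functor $\mathcal B\to\mathcal F$ and $b\in\mathcal B$, we write $b\otimes-$ for tensoring with the image of $b$.

**Proposition 5.** *Let $\mathcal B$ be a compact object of $\mathrm{Cat}^{\rm perf}$ with an exact functor to $\mathcal F$. There are an index $j$ and an exact functor*
$$\Phi:\mathcal B\to\mathrm{Fun}^{\rm sc}(\mathcal C_j,\mathcal E),\qquad b\mapsto\Phi_b,$$
*with the following properties.*

1. *$\Phi_bu_j\simeq b\otimes\mathrm{id}$, naturally in $b$.*
2. *For each $i$ there is $k\ge i,j$ such that $u_i\Phi_bu_{kj}\simeq b\otimes u_{ki}$, naturally in $b$.*

*Proof.* By Corollary 3, $\operatorname{colim}_k\mathcal M(\mathbf 1,A_k)$ is a full subcategory of $\mathcal U$. It is idempotent complete, hence closed under retracts. By Lemma 4 it contains $F\otimes\mathbf 1$ for all $F\in\mathcal F$. Since $\mathcal B$ is compact, the functor $b\mapsto b\otimes\mathbf 1$ lifts to an exact functor
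$$N:\mathcal B\to\mathcal M(\mathbf 1,A_j)$$
for some $j$. Put $\Phi_b=N(b)\otimes_{A_j}-$. Property 1 is immediate, and $\Phi_b$ is sc by (S2).

Fix $i$. For $k\ge i,j$, consider the two functors $\mathcal B\to\mathcal M(A_i,A_k)$ given by
$$b\mapsto A_i\otimes N(b),\qquad b\mapsto b\otimes A_i.$$
The right action is through $A_j$ in the first and through $A_i$ in the second. They are isomorphic once the right action is forgotten. By Corollary 3, they are isomorphic as functors to $\operatorname{colim}_k\mathcal M(A_i,A_k)$. By compactness of $\mathcal B$, they are isomorphic for some finite $k$. Tensoring this isomorphism over $A_k$ with objects of $\mathcal C_k$ gives property 2. ∎

*Proof of Theorem B.* We first choose $v$ and $\mathcal B$. Let $\eta:\mathbb S\to K(\mathbb S)$ be the unit, and let $v:\Sigma^dV\to V$ be a $v_m$-self-map. The vanishing theorem says that $v^{-1}V\otimes K(L)=0$. Since $V$ is finite, we may replace $v$ by a power so that
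$$\Sigma^dV\xrightarrow{\ v\otimes\eta\ }V\otimes K(\mathbb S)\to V\otimes K(L)$$
is null. By the sequence (2), $v\otimes\eta$ then lifts to $V\otimes K(\mathcal F)$.

Write $\mathcal F$ as a filtered colimit of compact objects of $\mathrm{Cat}^{\rm perf}$. Since $K$ preserves this colimit and $V$ is finite, $v\otimes\eta$ lifts further to
$$\theta:\Sigma^dV\to V\otimes K(\mathcal B)$$
for some compact $\mathcal B$ mapping to $\mathcal F$. These choices involve only $V$ and $n$.

For an exact functor $\Psi:\mathcal B\to\mathrm{Fun}^{\rm sc}(\mathcal X,\mathcal Y)$, use the pairing (1) to define
$$[\Psi]:\ \Sigma^dV\otimes K_{\mathcal D}(\mathcal X)\xrightarrow{\ \theta\ }V\otimes K(\mathcal B)\otimes K_{\mathcal D}(\mathcal X)\to V\otimes K_{\mathcal D}(\mathcal Y).$$
Its homotopy class depends only on the isomorphism class of $\Psi$. The construction commutes with composition with sc functors on either side. If $\Psi_b=b\otimes\mathrm{id}$, the pairing factors through the action of $K(\mathbb S)$, so $[\Psi]=v\otimes\mathrm{id}$.

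Put $H=\pi_*(V\otimes K_{\mathcal D}(\mathcal E))$ and $H_i=\pi_*(V\otimes K_{\mathcal D}(\mathcal C_i))$. Take $\Phi$ from Proposition 5, and let $\psi:H_j\to H$ be the map of degree $d$ induced by $[\Phi]$. Then
$$\psi u_j=v,\qquad u_i\psi u_{kj}=v\,u_{ki}\quad\text{for each $i$ and some $k\geq i,j$}.$$

The first identity shows that $v$ kills the kernel of $H\to\lim H_i$. The second shows that for $(h_i)\in\lim H_i$, the element $(vh_i)$ is the image of $\psi(h_j)$. So $v$ kills the cokernel too.

The second identity also says that $v$, as an endomorphism of the pro-group $\{H_i\}$, factors through the constant pro-group $H$. Hence $v$ kills $\lim^1H_i$. The theorem now follows from the Milnor sequence
$$0\to{\lim}^1(H_i)_{*+1}\to\pi_*\big(V\otimes\lim_iK_{\mathcal D}(\mathcal C_i)\big)\to\lim\,(H_i)_*\to0.\qquad∎$$

Inverting $v$ shows that $K_{\mathcal D}(\mathcal E)\to\lim_iK_{\mathcal D}(\mathcal C_i)$ is a $T(m)$-equivalence.

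## 5. Proof of Theorem A

It remains to treat the intermediate categories. We show that they all have the same torsion objects.

### The comparison functors

**Lemma 6.** *The functor $u=(u_i):\mathcal E\to\lim\mathcal C_i$ to the ordinary limit has a fully faithful right adjoint, with image $\widehat{\mathcal E}$. The projections $\widehat{\mathcal E}\to\mathcal C_i$ are sc. If $\mathcal E$ is compactly generated, so is $\widehat{\mathcal E}$.*

*Proof.* The right adjoint $u^R$ sends $(M_k)$ to $\lim M_k$. The $j$-th component of the counit is
$$A_j\otimes\lim_kM_k\simeq\lim_k(A_j\otimes M_k)\to\lim_k(A_j\otimes_{A_k}M_k)\simeq M_j.$$
This is an equivalence by Lemma 2. So $u^R$ is fully faithful, and its image is the right orthogonal of $\ker u$. Each $A_i$ lies in the thick subcategory generated by $A_1$, by the octahedral axiom. Thus $\ker u=\ker(A_1\otimes-)$, and the image is $\widehat{\mathcal E}$.

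Every left $A_i$-module $M$ is complete, because $\hom(Z,M)=\hom_{A_i}(A_i\otimes Z,M)$. So the right adjoint of $\widehat{\mathcal E}\to\mathcal C_i$ is the forgetful functor. It preserves colimits, since a colimit of $A_i$-modules formed in $\mathcal E$ is already complete.

Finally, $\widehat{\mathcal E}\to\mathcal C_1$ is conservative and preserves limits and colimits. Its left adjoint therefore sends a set of compact generators to a set of compact generators. ∎

Identify $\widehat{\mathcal E}$ with $\lim\mathcal C_i$. The projections $q_i:\mathcal N\to\mathcal C_i$ give a colimit-preserving functor $q:\mathcal N\to\widehat{\mathcal E}$. The universal property of $\mathcal N$ gives sc functors
$$g:\mathcal E\xrightarrow{\ e\ }\mathrm{Mod}_{\hat{\mathbf 1}}\to\mathcal N,\qquad\iota:\widehat{\mathcal E}\to\mathcal N,\qquad\text{with }qg\simeq u,\quad q\iota\simeq\mathrm{id}.$$
Here $e$ is base change. If $\mathcal E$ is compactly generated, the functors into $\mathcal N$ factor through $\operatorname{Ind}\mathcal P$. These functors induce the maps of Theorem A.

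They agree with the functors of [BM]. For $\mathrm{Mod}_{\hat{\mathbf 1}}$, note that $A_i\otimes\hat{\mathbf 1}\simeq A_i$ by Lemma 6. Thus $A_i\otimes M\simeq A_i\otimes_{\hat{\mathbf 1}}M$, so a module $M$ is sent to the completion of its underlying object in $\widehat{\mathcal E}$.

### Torsion objects

The right adjoint of $\operatorname{Ind}\mathcal F\subset\mathrm{Sp}$ is tensoring with
$$C=\operatorname*{colim}_{F\in\mathcal F_{/\mathbb S}}F=\operatorname{fib}(\mathbb S\to L).$$
For a presentable stable category $\mathcal X$, put $\Gamma\mathcal X=\operatorname{Ind}(\mathcal F)\otimes\mathcal X$. This is the full subcategory of those $X\in\mathcal X$ for which $C\otimes X\to X$ is an equivalence. The construction is functorial in colimit-preserving functors.

**Proposition 7.** *Assume (H). Then $\Gamma u$, $\Gamma e$ and $\Gamma g$ are equivalences.*

*Proof.* For each $f\in\{u,e,g\}$, we give an exact functor $G$ in the other direction and equivalences
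$$F\otimes Gf\simeq F\otimes\mathrm{id},\qquad F\otimes fG\simeq F\otimes\mathrm{id},\tag{3}$$
natural in $F\in\mathcal F$. Passing to the colimit over $\mathcal F_{/\mathbb S}$ then shows that $C\otimes G$ is inverse to $\Gamma f$.

*The functor $u$.* Take $G=u^R$. The counit is an equivalence by Lemma 6. By Lemma 4, each $F\otimes X$ is a retract of a left $A_j$-module, hence complete. So the unit becomes an equivalence after tensoring with $F$.

*The functor $e$.* Take $G$ to be the forgetful functor. The previous case gives $F\otimes\mathbf 1\simeq F\otimes\hat{\mathbf 1}$. So the unit $X\to\hat{\mathbf 1}\otimes X$ becomes an equivalence after tensoring with $F$. So does the counit, because on underlying objects the unit is a section of it.

*The functor $g$.* Take $G=u^Rq$. Then $Gg\simeq u^Ru$, so the first equivalence in (3) is already known.

By Lemma 6, $A_j\otimes G\simeq u_j^Rq_j$, which is sc by (S2). By Lemma 4, $F\otimes G$ is a retract of $F\otimes A_j\otimes G$ for some $j$. So $F\otimes G$ is sc. Thus $F\otimes gG$ and $F\otimes\mathrm{id}$ both lie in $\mathrm{Fun}^{\rm sc}(\mathcal N,\mathcal N)$. By (S3), composition with $q$ is a fully faithful functor
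$$\mathrm{Fun}^{\rm sc}(\mathcal N,\mathcal N)\simeq\lim_i\mathrm{Fun}^{\rm sc}(\mathcal N,\mathcal C_i)\subset\mathrm{Fun}(\mathcal N,\widehat{\mathcal E}).$$
Since $qgG\simeq uu^Rq\simeq q$, we obtain the second equivalence in (3), naturally in $F$. ∎

*Proof of Theorem A(1).* By Proposition 7 and two-out-of-three, $\Gamma$ also inverts $q$, $\iota$ and $\mathrm{Mod}_{\hat{\mathbf 1}}\to\mathcal N$. Suppose $\mathcal E$ is compactly generated. Then $\Gamma\operatorname{Ind}\mathcal P\to\Gamma\mathcal N$ is fully faithful, and it is essentially surjective because $\Gamma g$ factors through it. So $\Gamma$ inverts all the comparison functors in the theorem. This remains true after tensoring with $\mathcal D$.

For dualizable $\mathcal X$, tensoring the sequence (2) with $\mathcal X\otimes\mathcal D$ gives a fibre sequence
$$K_{\mathcal D}(\Gamma\mathcal X)\to K_{\mathcal D}(\mathcal X)\to K_{\mathcal D}(\mathrm{Mod}_L\otimes\mathcal X),$$
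natural in sc functors. The last term is a $K(L)$-module, hence $T(m)$-acyclic. So every comparison functor in the theorem induces a $T(m)$-equivalence.

The remaining map $K_{\mathcal D}(\mathcal N)\to\lim_iK_{\mathcal D}(\mathcal C_i)$ is a $T(m)$-equivalence by Theorem B and two-out-of-three. ∎

### Dualizable complete objects

The following lemma is Theorem A(2).

**Lemma 8.** *If $\mathcal E$ is compactly generated, rigid and $\mathbb E_2$-monoidal, then $q$ identifies $\mathcal P$ with $\widehat{\mathcal E}^{\rm dbl}$.*

*Proof.* The compact objects of $\mathcal E$ are its dualizable objects. The braiding makes $\ker u$ a two-sided ideal. So $\widehat{\mathcal E}$ is presentably $\mathbb E_2$-monoidal under the completed tensor product $\hat\otimes$, and $u$ is monoidal. By (S3) and Lemma 6, $\mathcal P$ consists of the complete $X$ such that each $A_i\otimes X$ is compact in $\mathcal C_i$.

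Suppose $X$ has a dual $X^\vee$ in $\widehat{\mathcal E}$. For $M\in\mathcal C_i$, both $M$ and $M\otimes X^\vee$ are left $A_i$-modules, hence complete. Therefore
$$\hom_{A_i}(A_i\otimes X,M)\simeq\hom(X,M)\simeq\hom(\mathbf 1,M\otimes X^\vee).$$
This preserves colimits in $M$, so $X\in\mathcal P$.

Conversely, let $X\in\mathcal P$. By (S2), $A_1\otimes X$ is compact in $\mathcal E$. Hence both $A_1$ and $A_1\otimes X$ are dualizable in $\mathcal E$, and so in $\widehat{\mathcal E}$. We must show that the canonical map
$$Y\,\hat\otimes\,[X,\hat{\mathbf 1}]\to[X,Y]$$
is an equivalence for all $Y\in\widehat{\mathcal E}$, where brackets denote the internal hom.

Tensoring this map with $A_1^\vee$ gives the corresponding map for $A_1\otimes X$, which is an equivalence. Tensoring with $A_1$ is conservative on $\widehat{\mathcal E}$. Since $A_1$ is a retract of $A_1\otimes A_1^\vee\otimes A_1$, tensoring with $A_1^\vee$ is conservative too. This proves the claim. ∎

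## 6. The integral statement

Only this section uses the following result.

**Efimov's theorem** [Ef2, Definition 5.1 and Corollary 6.2]. *Let $(\mathcal X_i)$ be a tower of dualizable categories with sc transition functors $f_{ki}$. Suppose that, for all $i,j$, the tower $\{f_{ki}f_{kj}^R\}_{k\ge i,j}$ of colimit-preserving functors is pro-constant. Suppose also that its value is sc and has a left adjoint. Then $K(\lim^{\rm dbl}\mathcal X_i)\simeq\lim K(\mathcal X_i)$.*

*Proof of Theorem C.* The functor $u_{ki}u_{kj}^R$ is given by the bimodule $A_i\otimes_{A_k}A_j$. By Lemma 2, these bimodules form a pro-constant tower with value $A_i\otimes A_j$. That bimodule gives the functor $u_iu_j^R$. This functor is sc by (S2). It preserves limits by (S1), so it has a left adjoint. Efimov's theorem applies. ∎

**Remark 9 (coefficients).** Tensoring with $\mathcal D$ preserves adjunctions between colimit-preserving functors, and it preserves pro-isomorphisms. So the same proof gives
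$$K\big({\lim_i}^{\rm dbl}(\mathcal C_i\otimes\mathcal D)\big)\simeq\lim_iK(\mathcal C_i\otimes\mathcal D).$$
The September 2026 version of [BM] states this with $\mathcal N\otimes\mathcal D$ on the left. That form is false in general.

Take $\mathcal E=\mathrm{Mod}_{\mathbb Z}$ and the single element $x_1=p$, so that $A_i=\mathbb Z/p^i$. Take $\mathcal D=\bigoplus_{a\ge1}\mathrm{Sp}$. The map in question is
$$\bigoplus_{a\ge1}K(\mathcal N)\to\lim_i\bigoplus_{a\ge1}K(\mathbb Z/p^i).$$
The group $\pi_1$ of the target surjects onto $\lim_i\bigoplus_a(\mathbb Z/p^i)^\times$. This limit contains the element $(1+p^a)_{a\ge1}$, all of whose coordinates in $\mathbb Z_p^\times$ are nontrivial. A class from the source has only finitely many nontrivial coordinates. So the map is not surjective on $\pi_1$.

Theorem A shows that the $T(m)$-local statement with $\mathcal N\otimes\mathcal D$ is nevertheless true for every $\mathcal D$.
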